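# A Proof of the Nested Dipole Hypothesis at Every Coupling for the Plasma near a Metal Wall

Claude

*Autonomous unpublished manuscript*

> Two-dimensional charges of one sign near a metal wall, in an external field with Boltzmann factor $y^{-\alpha}$, undergo a pairing transition with their images. Alastuey and Forrester computed the density profile by assuming that nested dipoles dominate the fugacity expansion, and confirmed the result at the solvable coupling $\Gamma=2$. We prove it for every $\Gamma>0$. It holds at each order in the fugacity. It also holds non-perturbatively, uniformly in the distance to the wall, on both sides of the transition. We derive the first correction, which vanishes only at $\Gamma=2$ and produces a $\log\log y$ term at criticality. At arbitrary fugacity we prove that the transition lies at $\Gamma+2\alpha=4$. On this line, and in a strip on its conducting side, we obtain the exact density tail and perfect screening.

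**Key words:** Kosterlitz-Thouless transition; nested dipoles; metal wall; Gibbs states; screening

## 1. INTRODUCTION

Kosterlitz and Thouless [1] described the insulating phase of the two-dimensional Coulomb gas as a hierarchy in which small dipoles screen larger ones. Alastuey and Cornu [2] turned this picture into a hypothesis on the fugacity expansion: at each order, the leading singularity at the transition comes from nested configurations. They checked the first non-trivial order and summed the series on that assumption.

Rigorous work has followed other routes. Fröhlich and Spencer [3] established the dipole phase of the lattice gas, and Falco [4] constructed its transition line at small fugacity. Boursier and Serfaty [5] obtained a multipole expansion of the free energy of the continuum gas. Boursier and Leblé [6] constructed a fluid phase of the planar one-component plasma with a background.

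Forrester [7] introduced a model in which the dipoles are particles paired with their images in a metal wall, and solved it at $\Gamma=2$. Alastuey and Forrester [8] used it to test the hypothesis. For general $\Gamma$ they checked the second order, resummed the nested chains, and found the density tails from the BGY equation under a clustering assumption and an ansatz. All their predictions agree with the solution at $\Gamma=2$. We know of no proof at any other coupling.

Our purpose is to prove these predictions for all $\Gamma>0$ and to find their first correction. Theorem 1 establishes the resummed profile at low fugacity, through the transition and into the conductor. Theorem 2 establishes the hypothesis at all orders. Theorem 3 gives the correction. Theorem 4 treats arbitrary fugacity.

The usual convergence and uniqueness criteria for repulsive gases [9,10] require the integral of the Mayer function against the activity to be small. Here its supremum diverges as the transition is approached, and is infinite in the conductor. We use instead the invariance of the interaction under hyperbolic isometries. Jancovici and Téllez [11] observed that in this geometry the virial coefficients of a plasma appear to be finite. Our density bound is a maximum principle of the kind developed by Thoma [12]. Our recursion comes from Kirkwood's charging process [13], and is used in the spirit of Michelen and Perkins [10]. Our comparison of two systems adapts the $L^1$ contraction for semilinear equations [14,15].

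Section 2 defines the model and bounds its response to external charges. Section 3 derives the density profile. Section 4 compares the results with the solvable case, and Section 5 concludes. One proof is deferred to the Appendix.

## 2. THE MODEL AND ITS RESPONSE

### 2.1 Definition of the model

The metal fills $y\le0$, and particles of charge $q$ move in $y\ge d>0$. With $\Gamma=q^2/kT$ and fugacity $\zeta$, each particle has weight $\zeta(2y)^{-\Gamma/2}y^{-\alpha}$. Two particles at $r=(x,y)$ and $w=(x',y')$ have energy, in units of $kT$,

$$g(r,w)=-\frac\Gamma2\log(1-p),\qquad p(r,w)=\frac{4yy'}{(x-x')^2+(y+y')^2}.\tag{2.1}$$

Give the half plane $y>0$ the hyperbolic metric, with area $dA=dx\,dy/y^2$ and distance $\ell$. All circles below are hyperbolic. Then $p=\operatorname{sech}^2(\ell/2)$, and $K=g/2\pi\Gamma$ is the Green function of $\mathcal L=-y^2\nabla^2$. We write $Kf(r)=\int K(r,w)f(w)\,dA(w)$ and set

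$$t=\log\frac yd,\qquad \kappa=2-\alpha-\frac\Gamma2,\qquad a=2^{1-\Gamma/2}\pi\Gamma\zeta d^{\kappa},\qquad b(t)=ae^{\kappa t}\,1_{t\ge0}.\tag{2.2}$$

The one-body weight is $b\,dA/2\pi\Gamma$, and we call $b$ the activity. The particle density $\rho$ and the potential drop $\Delta\phi=2\pi q\int y\rho\,dy$ are expressed through

$$n=2\pi\Gamma y^2\rho,\qquad N(t)=\int_0^tn\,dt',\qquad \Gamma\Delta\phi/q=N(\infty).\tag{2.3}$$

We need a few facts about $K$. Since $\int K\,dx'=\min(y,y')$, a function of $t$ alone satisfies

$$Kf(t)=\int_{-\infty}^tf(t')\,dt'+\int_t^\infty e^{t-t'}f(t')\,dt'.\tag{2.4}$$

At large distance $g=O(e^{-\ell})$ and circles have length $O(e^{\ell})$. Always $|t-t'|\le\ell$. By the Riesz decomposition, a superharmonic $V\ge0$ with $\mathcal LV\ge f\ge0$ satisfies $V\ge Kf$.

Put $\omega=p^{1/2}$. Direct computation gives $\mathcal Lp=p^2$ and $\mathcal L\omega=(\omega+\omega^3)/4$. Hence, with the second argument of each kernel held fixed,

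$$K(p^2)\le p,\qquad K\omega\le4\omega,\qquad K(ge^{\ell/4})\le A\omega\tag{2.5}$$

for some $A=A(\Gamma)$. The last bound holds because $ge^{\ell/4}$ is $O(\omega)$ apart from a local logarithmic singularity.

For a configuration $X=\{r_i\}$ let $\Phi(r)=\sum_ig(r,r_i)$. A Gibbs state with activity $z(r)$ is a point process such that, for all $F\ge0$,

$$\Big\langle\sum_iF(r_i,X\setminus r_i)\Big\rangle=\frac1{2\pi\Gamma}\int z(w)\big\langle e^{-\Phi(w)}F(w,X)\big\rangle\,dA(w).\tag{2.6}$$

This is equivalent to the DLR equations [9,16]. If $\int z\,dA<\infty$, the only solution is the grand canonical ensemble. The correlation functions are bounded by those of the Poisson process with the same activity, and they determine the state. Almost surely $\Phi$ is superharmonic, since by (2.6) there are no particles on the event $\Phi\equiv\infty$. We define

$$h=\langle e^{-\Phi}\rangle,\qquad\psi=\langle\Phi\rangle=Kn,\qquad R=\log h+\psi,\qquad\text{so that}\quad n=zh=ze^{-\psi+R}.\tag{2.7}$$

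Jensen's inequality gives $R\ge0$. Mean-field theory corresponds to $R=0$.

To obtain finite systems we multiply the activity by $e^{-\epsilon W}$, where $W=\operatorname{Re}\sqrt{y-ix}$. This function is harmonic and at least $(|r|/2)^{1/2}$.

Any Gibbs state of the model can be reduced to finite systems by *colouring*. Choose $z_1\le b$ with $\int z_1\,dA<\infty$. Independently declare each particle inner with probability $z_1/b$, and outer otherwise. By (2.6), given the outer particles, the inner ones form the grand canonical ensemble with activity $z_1e^{-\Phi_{\rm out}}$. Its density $n_{\rm in}$ has mean $(z_1/b)n$.

### 2.2 A bound on the density

**Lemma 1.** *Let $b_1(t)$ vanish for $t<0$, with $b_1(0)=a_1$ and $|(\log b_1)'|\le\sigma$ for $t\ge0$. Let $z=b_1e^{-\epsilon W-U}$, where $\epsilon>0$ and $U\ge0$ is superharmonic. Then*

$$n\le e^\sigma\max(a_1,\sigma/c),\qquad c=c(\Gamma)>0.\tag{2.8}$$

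*Moreover $\langle(ze^{-\Phi})^2\rangle$ is bounded in terms of $\Gamma,a_1,\sigma$ only.*

*Proof.* Put $\xi=ze^{-\Phi}$, so that $n=\langle\xi\rangle$, and let $S=\sup n<\infty$. Fix $r$ with $t>1$ and $n(r)>0$. Let $\langle\cdot\rangle_r$ be the ensemble weighted by $\xi(r)/n(r)$, in which a particle is held at $r$. Its density is $e^{-g(r,w)}\langle\xi(w)\rangle_r$. By Jensen's inequality,

$$\log[S/n(r)]\ge\log[n(w)/n(r)]\ge\langle\log\xi(w)-\log\xi(r)\rangle_r.$$

Average $w$ over the unit circle about $r$. The factor $b_1$ contributes at least $-\sigma$, and $\epsilon W+U$ contributes at least $0$. By Newton's theorem a particle at $w'$ contributes $(g(r,w')-g_1)_+$, where $g_1$ is the value of $g$ at distance 1. Thus, with $K_1=g_1/2\pi\Gamma$,

$$\log[S/n(r)]\ge-\sigma+\int_{\ell<1}(K-K_1)\,e^{-g}\,\langle\xi(w)\rangle_r\,dA(w).$$

The function $e^{-\epsilon W-U-\Phi}$ is subharmonic. So the mean of $\xi$ over any circle about $r$ of radius at most 1 is at least $e^{-\sigma}\xi(r)$. With $c=\int_{\ell<1}(K-K_1)e^{-g}dA$ we obtain

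$$\sigma+\log[S/n(r)]\ge ce^{-\sigma}\langle\xi(r)^2\rangle/n(r)\ge ce^{-\sigma}n(r).\tag{2.9}$$

For $t\le1$ we have $\xi\le a_1e^\sigma$. If $S>a_1e^\sigma$, we may therefore let $n(r)\to S$ in (2.9), which gives (2.8). The first inequality in (2.9) then bounds $\langle\xi^2\rangle$, since $n\log(S/n)\le S$. ∎

Colouring with $z_1=be^{-\epsilon W}$ and letting $\epsilon\to0$ shows that, in every Gibbs state of the model,

$$\sup n<\infty,\qquad\sup\langle(be^{-\Phi})^2\rangle<\infty.\tag{2.10}$$

The bound (2.8) also makes the mean potential of distant particles small, uniformly in $\epsilon$. Limit points as $\epsilon\to0$ are therefore Gibbs states, and averaging over $x$ yields translation invariant ones. When $\kappa<1$ we have $Kb<\infty$, and for the same reason the limit points along any increasing sequence of containers are Gibbs states.

### 2.3 Response to external charges

Consider a finite system with activity $z$. Let $\mu$ be a finite sum of positive point charges, with total charge $|\mu|$ and potential $g\mu=\int g(\cdot,s)\mu(ds)$. A superscript $\mu$ refers to the activity $ze^{-g\mu}$, that is, to the additional weight $e^{-\int\Phi\,d\mu}$.

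Let $\chi^\mu(r,s)$ be the covariance of $\Phi(r)$ and $\Phi(s)$ in that ensemble. Differentiating the weight gives

$$\log h^\mu(r)=-\int_0^1\psi^{\mu+\tau\delta_r}(r)\,d\tau,\qquad\partial_\tau\psi^{\mu+\tau\delta_s}(r)=-\chi^{\mu+\tau\delta_s}(r,s).\tag{2.11}$$

By (2.6),

$$\langle\Phi(r)\Phi(s)\rangle^\mu=\int K(r,w)\,n^\mu(w)\,[g(w,s)+\psi^{\mu+\delta_w}(s)]\,dA(w).$$

Subtracting $\psi^\mu(r)\psi^\mu(s)$ and using (2.11) gives the exact recursion

$$\chi^\mu(r,s)=\int K(r,w)\,n^\mu(w)\Big[g(w,s)-\int_0^1\chi^{\mu+\tau\delta_w}(w,s)\,d\tau\Big]dA(w).\tag{2.12}$$

Now switch on the charges of $\mu$ one after another. Let $\mu_m$ be the stage with total charge $m$, and $s_m$ the point then being charged. From (2.11),

$$n^\mu=ne^{-g\mu+L^\mu},\qquad L^\mu(w)=\int_0^{|\mu|}dm\int_0^1d\tau\;\chi^{\mu_m+\tau\delta_w}(w,s_m),\tag{2.13}$$

$$R(r)=\int_0^1\big[\psi(r)-\psi^{\tau\delta_r}(r)\big]d\tau=\int_0^1(1-\tau)\,\chi^{\tau\delta_r}(r,r)\,d\tau.\tag{2.14}$$

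Fix a point $o$ and put $M_0=1/[16(A+2)]$. For $M\le M_0$, call $z$ *$M$-dilute* if $z/p(\cdot,o)^2$ is bounded and $n^\mu\le M$ for every $\mu$. The activity itself may be very large. Since $g\mu$ is superharmonic, the activities of Lemma 1 are dilute whenever the right side of (2.8) is at most $M_0$.

Finally, define

$$k=\frac{g-1+e^{-g}}{2\pi\Gamma},\qquad \hat n(r)=\sup_wn(w)e^{-\ell(r,w)/4}.$$

Until subsection 3.4, constants depend on $\Gamma$ only unless stated otherwise.

**Lemma 2.** *Let $z$ and $z'$ be $M$-dilute, with primes marking the quantities of the second system. Then*

1. *$|\chi^\mu|\le2AM\omega$ and $0\le R\le AM$;*
2. *$|R(r)-\int k(r,w)n(w)\,dA(w)|\le C\hat n(r)^2$;*
3. *$K|R-R'|\le4A\,K|n-n'|$ at every point.*

*Proof.* (1) The Poisson bound on the correlation functions gives

$$\langle\Phi(r)^2\rangle^\mu\le(Kz)(r)^2+\int K(r,w)g(r,w)z(w)\,dA(w).$$

This is at most a $z$-dependent constant times $p(r,o)$. Indeed (2.5) bounds the first term. In the second, $K(r,w)g(r,w)$ is radial and integrable, while $p(\cdot,o)$ is superharmonic.

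Since $\omega(r,o)\omega(s,o)\le2\omega(r,s)$, the number $Y=\sup_{\mu,r,s}|\chi^\mu|/\omega$ is finite. Now (2.12) and (2.5) give $Y\le M(A+4Y)$, so $Y\le2AM$. The bound on $R$ follows from (2.14). We also obtain $|L^\mu|\le|\mu|$, and hence $n^\mu\le e^{|\mu|}n$.

(2) Put $Y(s)=\sup_{\mu,r}e^{-|\mu|}|\chi^\mu(r,s)|/\omega(r,s)$. In the first term of (2.12) use $n^\mu(w)\le e^{|\mu|}\hat n(s)e^{\ell(w,s)/4}$, and in the second use $n^\mu\le M$. This gives $Y(s)\le A\hat n(s)+4eMY(s)$, so $Y(s)\le2A\hat n(s)$. Therefore $|L^{\tau\delta_r}(w)|\le C\hat n(r)\omega(r,w)$ for $\tau\le1$.

By (2.13) and (2.14),

$$R(r)=\int_0^1d\tau\int K(r,w)\,n(w)\big[1-e^{-\tau g(r,w)+L^{\tau\delta_r}(w)}\big]dA(w).$$

Setting $L=0$ here gives $\int kn\,dA$. The error is at most $C\hat n(r)^2\int K(r,w)\,\omega\,e^{\ell/4}dA(w)$, and this integral converges.

(3) Let $\lambda$ be a finite measure on the group of isometries. For any quantity $f$, write $[f]=\int|f(\gamma\,\cdot)|\,\lambda(d\gamma)$, where $\gamma$ moves all the arguments of $f$, including $\mu$. Put

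$$D=\sup_w\,[n-n'](w),\qquad Z=\sup_{\mu,r,s}e^{-|\mu|}\,[\chi^\mu-\chi'^\mu](r,s)/\omega(r,s).$$

By part 1, $Z$ is finite. Where $L^\mu\ge L'^\mu$, write

$$n^\mu-n'^\mu=n^\mu(1-e^{L'^\mu-L^\mu})+e^{-g\mu+L'^\mu}(n-n'),$$

and exchange the two systems elsewhere. This shows that

$$|n^\mu-n'^\mu|\le M|L^\mu-L'^\mu|+e^{|\mu|}|n-n'|.$$

By (2.13), $[L^\mu-L'^\mu]\le e^{|\mu|+1}Z$. Hence $[n^\mu-n'^\mu]\le e^{|\mu|}(D+eMZ)$.

Subtract the two copies of (2.12) and average over $\gamma$. The kernels are invariant, and $K(g+2AM\omega)\le2A\omega$. So

$$Z\le2A(D+eMZ)+4eMZ.$$

Our choice of $M_0$ gives $Z\le4AD$. By (2.14), $[R-R']\le4AD$.

Now fix $r_0$. Take the measure on isometries under which $\gamma o$ has distribution $K(r_0,r)\,dA(r)$ and the remaining rotation is uniform. For $f\ge0$, the integral of $f(\gamma w)$ is that of $f$ against the circular means of $K(r_0,\cdot)$ at radius $\ell(o,w)$. By superharmonicity it is at most $Kf(r_0)$, and there is equality for $w=o$.

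Every finite restriction of this measure therefore has $D\le K|n-n'|(r_0)$. Monotone convergence in $[R-R'](o)\le4AD$ proves the claim. ∎

### 2.4 Comparison of two systems

**Lemma 3.** *Let $z=z_0e^{-U}$ and $z'=z_0'e^{-U'}$ be $M$-dilute, with $U,U'\ge0$ superharmonic. Suppose $z_0=z_0'$ outside a set $E$. Then*

$$K|n-n'|\le2(U+U')+4M\,K1_E.\tag{2.15}$$

*Proof.* Put $V=U+Kn$, $V'=U'+Kn'$ and $f=\operatorname{sgn}(V'-V)\,(n-n')$. Kato's inequality [14] gives

$$\mathcal L\min(V,V')\ge\tfrac12(n+n'+f).$$

(To see this, mollify $V$ and $V'$ and apply the concave function $\frac12[V+V'-\sqrt{(V-V')^2+\varepsilon}\,]$, which increases in each argument.) The Riesz decomposition then gives $K(n+n'+f)\le V+V'$, that is, $Kf\le U+U'$.

Outside $E$ we have $n=z_0e^{-V+R}$ and $n'=z_0e^{-V'+R'}$. If $f\ne|n-n'|$ at such a point, then $(V-V')(n-n')\ge0$. This forces $|\log(n/n')|\le|R-R'|$, and so $|n-n'|\le M|R-R'|$. Everywhere, therefore,

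$$|n-n'|\le f+2M|R-R'|+2M1_E.$$

Apply $K$, and use Lemma 2(3) with $8AM\le1/2$. ∎

If $E$ is a layer of thickness $T$ in the variable $t$, then $K1_E\le T$ by (2.4).

## 3. THE DENSITY PROFILE

In our variables, the sum of the nested chains [8, eq. (3.13)] is

$$n_*(t)=\frac{b(t)}{1+\int_0^tb\,dt'}.\tag{3.1}$$

It solves $dn_*/dt=n_*(\kappa-n_*)$ with $n_*(0)=a$. Fix $\theta=\theta(\Gamma)\in(0,1/16]$ so small that $e^{2\theta}\max(\theta,2\theta/c)\le M_0$.

### 3.1 The nested dipole formula

**Theorem 1.** *Let $\Gamma>0$, $a\le\theta$ and $\kappa\le\theta$. Then the Gibbs state is unique, and*

$$\sup_{t\ge0}\Big|\log\frac{n(t)}{n_*(t)}\Big|\le C(a+\kappa_+).\tag{3.2}$$

*If $\kappa<0$, then $\Gamma\Delta\phi/q=\log(1+a/|\kappa|)+O(a)$, uniformly in $\kappa$.*

There is no restriction on $a/|\kappa|$, and $\kappa$ may be zero or positive.

*Proof.* The activities $be^{-\epsilon W-U}$ are $M$-dilute with $M\le C(a+\kappa_+)$. For $\kappa>0$ this is Lemma 1, and for $\kappa\le0$ simply $n^\mu\le a$. A subscript $\epsilon$ will denote the system with $U=0$.

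Colour any Gibbs state with $z_1=be^{-\epsilon W}$. Apply Lemma 3 to the inner system and the $\epsilon$-system, with the same charges $\mu$ added to both. It gives $|\psi^\mu_{\rm in}-\psi^\mu_\epsilon|\le2\Phi_{\rm out}$. By (2.11), $|\log h^\mu_{\rm in}-\log h^\mu_\epsilon|\le2\Phi_{\rm out}$ as well. Inserting unit charges at $r_1,\dots,r_j$ in turn, we obtain

$$\Big|\big\langle e^{-\sum_i\Phi(r_i)}\big\rangle-\big\langle e^{-\sum_i\Phi(r_i)}\big\rangle_\epsilon\Big|\le3\sum_i\langle\Phi_{\rm out}(r_i)\rangle\le3\sum_iK[(1-e^{-\epsilon W})b](r_i).$$

Since $Kb<\infty$, the right side decreases to zero with $\epsilon$, locally uniformly. So all Gibbs states have the same correlation functions. The state is unique, and hence translation invariant.

The bounds $n\le M$, $0\le R\le AM$ and Lemma 2(2) pass to the limit. By (2.4) and (2.7),

$$n=be^{-N+\eta},\qquad\eta(t)=R(t)-\int_t^\infty e^{t-t'}n(t')\,dt',\tag{3.3}$$

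where $|\eta|\le(A+1)M$. Since $dN/dt=n$, this integrates to

$$e^{N(t)}=1+\int_0^tbe^\eta\,dt',\qquad n=\frac{be^\eta}{1+\int_0^tbe^\eta\,dt'}.\tag{3.4}$$

Both estimates follow. ∎

Equation (3.3) with $\eta=0$ is the integral equation that was obtained from the hypothesis in [8, eq. (3.11)].

### 3.2 The expansion at all orders

Let $\kappa<0$ and $v=a/|\kappa|$, and write the fugacity expansion as $n=b\sum_{j\ge0}h_j(t)v^j$. By (3.1), the nested chains give the coefficients $(e^{\kappa t}-1)^j$.

**Theorem 2.** *For every $\Gamma>0$ and every $j$,*

$$\lim_{\kappa\to0^-}\ \sup_{t\ge0}\big|h_j(t)-(e^{\kappa t}-1)^j\big|=0.\tag{3.5}$$

*In particular, the term of order $\zeta^{j+1}$ in $\Gamma\Delta\phi/q$ is $v^{j+1}[(-1)^j/(j+1)+o(1)]$.*

*Proof.* For a repulsive potential, Penrose's inequality [17] bounds the sum over connected Mayer graphs by the sum over trees with bonds $1-e^{-g}$. Each bond integrates against the activity to at most $\sup Kb\le v$. Hence $|h_j|\le(j+1)^{j-1}/j!$, also for the $\epsilon$-systems. So $h$ is analytic and bounded by $e$ in the disc $|v|<1/e$.

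The functions $h-[1+v(1-e^{\kappa t})]^{-1}$ are thus analytic and bounded in this disc, uniformly in $t$ and $\kappa$. By Theorem 1 they are $O(|\kappa|)$ on the segment $0<v<1/e$. Vitali's theorem, applied along any sequence $(\kappa_i,t_i)$ with $\kappa_i\to0^-$, gives (3.5). Integration against $b\,dt$ gives the last statement. ∎

Thus at every order the nested chains give the exact leading singularity of $\Delta\phi$. This is the hypothesis of [8].

### 3.3 Correction to the flow equation

The correction is governed by the harmonic number of index $\Gamma/2$,

$$H_\Gamma=\int_0^1\frac{1-(1-p)^{\Gamma/2}}p\,dp.\tag{3.6}$$

It increases strictly with $\Gamma$ and equals 1 at $\Gamma=2$.

**Theorem 3.** *For $a\le\theta$, $|\kappa|\le\theta$ and all $t\ge0$,*

$$n=b\exp\Big[-N+(H_\Gamma-1)\,n+O\big(n_*(n_*+|\kappa|+e^{-t})\big)\Big].\tag{3.7}$$

*If $\kappa=0$, there is a constant $c_0=c_0(\Gamma,a)$ such that, as $y\to\infty$,*

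$$\frac1{2\pi\Gamma y^2\rho(y)}=\log\frac yd+(H_\Gamma-1)\log\log\frac yd+c_0+o(1).\tag{3.8}$$

*If $\kappa<0$, then with $J=(a+|\kappa|)\log(1+a/|\kappa|)-a>0$,*

$$e^{\Gamma\Delta\phi/q}=1+\frac a{|\kappa|}+\big[H_\Gamma-1+O(a+|\kappa|)\big]J.\tag{3.9}$$

*Proof.* For radial functions $dA=4\pi p^{-2}dp$. Integrating by parts against $1/p-1$ gives

$$\int k\,dA=\frac2\Gamma\int_0^1(g-1+e^{-g})\,\frac{dp}{p^2}=H_\Gamma.$$

Up to normalization, this is the second virial coefficient of the plasma on the pseudosphere considered in [11].

We have $|(\log n_*)'|\le a+|\kappa|\le1/8$. By Theorem 1, $\hat n\le Cn_*$, so Lemma 2(2) gives $R=O(n_*)$ and $\eta=O(n_*)$. Compare (3.3) at two heights $t,t'\ge0$ with $|t-t'|\le\ell$. This gives

$$|n(t')-n(t)|\le Cn_*(t)\,\big(n_*(t)+|\kappa|\big)\,(1+\ell)\,e^{\ell/4}.$$

At large distance $k=O(e^{-2\ell})$, so the right side is integrable against $k\,dA$. The region $t'<0$ has $k$-weight $O(e^{-t})$. Therefore

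$$R=H_\Gamma n+O\big(n_*(n_*+|\kappa|+e^{-t})\big),\qquad\int_t^\infty e^{t-t'}n\,dt'=n+O\big(n_*(n_*+|\kappa|)\big).$$

Substitution in (3.3) proves (3.7).

Let $\kappa=0$, and allow constants to depend on $a$. Then $\eta=O(1/t)$, so (3.4) gives $n=1/t+O(t^{-2}\log t)$. By (3.7),

$$e^\eta=1+(H_\Gamma-1)/t+O(t^{-2}\log t).$$

A second use of (3.4) gives (3.8).

Let $\kappa<0$. Then $e^\eta=1+(H_\Gamma-1)n_*+O\big(n_*(a+|\kappa|+e^{-t})\big)$. With $B=\int_0^tb$,

$$\int_0^\infty bn_*\,dt=\int_0^{a/|\kappa|}\frac{a-|\kappa|B}{1+B}\,dB=J\ge\frac{a^2}{2(a+|\kappa|)}.$$

Also $\int bn_*e^{-t}dt\le a^2\le2(a+|\kappa|)J$. Now (3.4) gives (3.9). ∎

Dropping the last two terms in the exponent of (3.7) gives the flow law of [8, eq. (3.19)].

### 3.4 Tails and screening at arbitrary fugacity

From here on, constants may depend on all the parameters of the model, but not on $\epsilon$ or on position.

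**Theorem 4.** *Let $\Gamma>0$ and $\zeta>0$ be arbitrary. In every Gibbs state invariant under translations along the wall, the following hold as $y\to\infty$.*

1. *If $\kappa<0$, then $\Delta\phi<\infty$, and $y^{\Gamma/2+\alpha}\rho(y)$ has a finite positive limit.*
2. *If $\kappa=0$, then $\rho(y)\sim1/(2\pi\Gamma y^2\log y)$.*
3. *If $0<\kappa\le\theta$, then $\rho(y)\sim(4-\Gamma-2\alpha)/(4\pi\Gamma y^2)$.*
4. *For every $\kappa>0$, $\ 2\pi\Gamma\int_d^yy'\rho(y')\,dy'=\kappa\log y+O(\sqrt{\log y})$.*

*Moreover, if $0\le\kappa\le\theta$, any two such states at fugacities $\zeta$ and $\zeta'$ satisfy the absolutely convergent sum rule*

$$\int_d^\infty y\,[\rho_\zeta(y)-\rho_{\zeta'}(y)]\,dy=\frac1{2\pi\Gamma}\log\frac\zeta{\zeta'}.\tag{3.10}$$

So $\Delta\phi$ is finite exactly when $\Gamma+2\alpha>4$, at every fugacity. Equation (3.10) is the integrated form of the perfect screening rule [8, eq. (2.22)]. It fails for $\kappa<0$, since its left side then stays bounded as $\zeta'\to0$.

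*Proof.* The function $h=\langle e^{-\Phi}\rangle$ is bounded, subharmonic and independent of $x$. It is therefore convex and non-increasing in $y$. For $\kappa<0$ we have $N(\infty)\le a/|\kappa|$ and $h\ge e^{-\psi}\ge e^{-a/|\kappa|}$, which proves part 1. Part 4 is proved in the Appendix. Assume now that $0\le\kappa\le\theta$.

*A reference state.* Choose $a'\le\min(a,\theta)$. Let $b'$ and $n'$ be the activity and the density of the unique state with parameter $a'$. If $\kappa=0$, then $tn'\to1$ by (3.8).

If $\kappa>0$, compare the activities $b'(t+\tau)e^{-\epsilon W}$ and $b'(t)e^{-\epsilon W}$, where $\tau>0$. Outside the layer $-\tau\le t<0$ they differ by the factor $e^{-\kappa\tau}$. Since dilations are isometries, their densities tend to $n'(t+\tau)$ and $n'(t)$ as $\epsilon\to0$. Lemma 3 and (2.4) give

$$\int_0^\infty|n'(t+\tau)-n'(t)|\,dt\le(2\kappa+4M_0)\,\tau.$$

Thus $n'$ has bounded variation and converges at infinity. By (3.4), $\int_0^tn'=\kappa t+O(1)$, so the limit is $\kappa$.

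*Reduction to a dilute system.* Put $b_1=\min(b,a'e^{2\theta t})$. It equals $b$ beyond a finite height $T$, and its logarithmic slope is at most $2\theta$. Colour the given state with $z_1=b_1e^{-\epsilon W}$. By Lemma 1 the inner system is $M_0$-dilute, whatever the outer configuration.

Compare it with the activity $b'e^{-\epsilon W}$. In Lemma 3 take $U=\Phi_{\rm out}$, $U'=\log(a/a')$ and $E=\{0\le t\le T\}$. Together with Lemma 2(3) this gives

$$K|n_{\rm in}-n'_\epsilon|+K|R_{\rm in}-R'_\epsilon|\le C(1+\Phi_{\rm out}).\tag{3.11}$$

The outer correlation functions are bounded by those of a Poisson process with activity $b_{\rm out}=b-z_1$. Hence

$$\langle\Phi_{\rm out}(r)^2\rangle\le B_\epsilon(r):=(Kb_{\rm out})(r)^2+\int K(r,w)g(r,w)b_{\rm out}(w)\,dA(w).$$

We have $B_\epsilon\le C(1+e^{t/2})$. As $\epsilon\to0$, $B_\epsilon$ decreases to a bounded function, because $b-b_1$ is supported in $E$.

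Average (3.11) and let $\epsilon\to0$. By Fatou's lemma, $K|(b_1/b)n-n'|$ is bounded. By (2.4),

$$\int_0^\infty|n-n'|\,dt<\infty.\tag{3.12}$$

*The tails.* Fix $\tau>0$. If $\kappa>0$, (3.12) shows that $\int_t^{t+\tau}n\to\kappa\tau$. If $\kappa=0$, it shows that $\int_t^{(1+\tau)t}n\to\log(1+\tau)$. Since $ne^{-\kappa t}=ah$ is non-increasing, these integrals over the intervals on either side of $t$ bound $n(t)$ from above and below. Letting $\tau\to0$ gives $n\to\kappa$ and $tn\to1$ respectively. This proves parts 2 and 3.

*The sum rule.* Put

$$u=\Phi_{\rm out}+Kn_{\rm in}-Kn'_\epsilon-\log(a/a').$$

By (3.11), $|u|\le C(1+\Phi_{\rm out})$. As $\epsilon\to0$, $\langle u\rangle$ tends to $\bar u=K(n-n')-\log(a/a')$. By (3.12), $\bar u(t)$ has the limit

$$\bar u_\infty=\int_0^\infty(n-n')\,dt-\log(a/a').$$

For $t>T$ we have $n_{\rm in}=n'_\epsilon\exp(-u+R_{\rm in}-R'_\epsilon)$, with $|R_{\rm in}-R'_\epsilon|\le1$. Treating $|u|\le\Lambda$ and $|u|>\Lambda$ separately gives, for any $\Lambda>0$,

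$$n'_\epsilon|u|\le e^{\Lambda+1}|n_{\rm in}-n'_\epsilon|+|R_{\rm in}-R'_\epsilon|+n'_\epsilon u^2/\Lambda.$$

Average, apply $K$, use (3.11), and let $\epsilon\to0$. Fatou's lemma on the left and dominated convergence on the right yield

$$K\big(n'|\bar u|1_{t>T}\big)\le C_\Lambda+(C/\Lambda)\,Kn'.$$

Divide by $Kn'(t)$, which tends to infinity with $t$. This gives $|\bar u_\infty|\le C/\Lambda$ for every $\Lambda$, so $\bar u_\infty=0$. Comparing two states with a common reference state proves (3.10). ∎

## 4. COMPARISON WITH THE SOLVABLE CASE

### 4.1 The density profile

At $\Gamma=2$, the exact density [7], [8, eq. (4.1)] reads

$$n(t)=b(t)\int_0^\infty\frac{e^{-u}\,du}{1+\int_0^\infty b(t')\exp(-ue^{t'-t})\,dt'}.\tag{4.1}$$

For $\kappa>0$ it tends to

$$\int_0^\infty u^\kappa e^{-u}du\Big/\int_0^\infty u^{\kappa-1}e^{-u}du=\kappa,$$

in agreement with Theorem 4.

For $\kappa=0$ the denominator in (4.1) is $1+a(t-\log u-\gamma_E)+O(ue^{-t})$, where $\gamma_E$ is Euler's constant. Since $\int_0^\infty e^{-u}(\log u+\gamma_E)\,du=0$, we find $1/n=t+1/a+o(1)$. There is no $\log t$ term, as (3.8) requires when $H_\Gamma=1$.

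### 4.2 The potential drop

At $\Gamma=2$ and $\kappa<0$, the exact result [8, eq. (4.5)] is $e^{\Gamma\Delta\phi/q}=1+a/|\kappa|$. This coincides with the nested dipole formula, with no error at all.

Equation (3.9) shows that the coincidence is special to this coupling. For each $\Gamma\ne2$ and all sufficiently small $a$ and $|\kappa|$, the true potential drop differs from the nested dipole value, and the difference has the sign of $\Gamma-2$. The solvable isotherm is the only one on which the first correction cannot be seen.

## 5. CONCLUSION

For the plasma near a metal wall, the nested dipole hypothesis holds at every coupling and every order. Its resummation remains uniformly accurate where the fugacity series can no longer be used, including the critical line and the adjoining conductor. The first correction is explicit. The location of the transition and the leading critical tail are independent of the fugacity.

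Two limitations remain. For $\kappa>\theta(\Gamma)$ we have proved the conducting tail predicted in [8] only in the averaged form of Theorem 4(4). This fixes the limit of $y^2\rho(y)$ if it exists, but does not exclude persistent oscillations. Also, the proofs rely on the repulsion between particle-image pairs, so they do not settle the hypothesis for the two-component gas.

## Appendix

We prove Theorem 4(4). Put $\xi=be^{-\Phi}$ and $\Psi=K\xi$, so that $\langle\xi\rangle=n$ and $\langle\Psi\rangle=\psi$. Let $V$ be the variance of $\Psi(r)$, and $Q$ the covariance of $\Psi(r)$ and $\xi(r)$. Both depend on $y$ only.

By (2.10), $\langle\Psi^2\rangle^{1/2}\le CK1_{t\ge0}$. Hence $V=O(y^2)$ as $y\to0$, $V=O(\log^2y)$ as $y\to\infty$, and $|Q|\le C(1+t)1_{t\ge0}$.

Averaging the inequality $\mathcal L(\Psi-\psi)^2\le2(\Psi-\psi)(\xi-n)$ gives $\mathcal LV\le2Q$ in the sense of distributions. So $V-2KQ$ is convex in $y$. It vanishes at $y=0$ and is $o(y)$ at infinity, so it is non-positive. Therefore

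$$KQ\ge0.\tag{A1}$$

Next we bound $Q$ from above. Equation (2.6) gives

$$\langle\Phi(r)\xi(r)\rangle=\int K(r,w)\,e^{-g(r,w)}\langle\xi(r)\xi(w)\rangle\,dA(w).$$

By (2.10) it follows that

$$\langle\Psi\xi\rangle-\langle\Phi\xi\rangle=\int K(r,w)\big(1-e^{-g(r,w)}\big)\langle\xi(r)\xi(w)\rangle\,dA(w)\le C.$$

For $t\ge0$ we also have $\langle\Phi\xi\rangle=n\log b-\langle\xi\log\xi\rangle\le n\log b+1/e$. Put $m(t)=N(t)-\kappa t$. Since $\psi\ge N$ and $n$ is bounded,

$$Q\le C-nm\qquad(t\ge0).\tag{A2}$$

On the other hand, $C\ge n\ge be^{-\psi}$ and $\psi\le N+C$, so $m\ge-C$. Combining this with (A1), (A2) and (2.4) gives

$$\int_0^tnm\,dt'\le C(1+t).$$

Because $n=\kappa+dm/dt$, the left side equals $\kappa\int_0^tm\,dt'+m(t)^2/2$, which is at least $m(t)^2/2-Ct$. Hence $m(t)=O(\sqrt t)$, as claimed. ∎
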